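\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title[Kasuya's theorems on contact embeddings]
{Short proofs of Kasuya's theorems on codimension two contact embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}^{+}(5,\Real)}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sympl}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Kasuya showed that the first Chern class obstructs codimension $2$ contact
embeddings, and that a closed cooriented contact $3$-manifold with $c_1=0$ is a
contact submanifold of $\Real^5$ for some contact structure.
We give short proofs of both theorems.
For the first, we glue two line bundles.
For the second, we replace the obstruction theory by a cut-off formula,
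based on the fact that a smooth map from a $5$-manifold to $S^7$ misses a point.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two theorems of N.~Kasuya on contact submanifolds of
codimension $2$. All contact structures are cooriented.
A submanifold $M$ of a contact manifold $(N,\eta)$ is called a contact
submanifold if $\xi=TM\cap\eta$ is a contact structure on $M$.
The first theorem restricts the structures $\xi$ which arise in this way.

\begin{theorem}[Kasuya \cite{Ka13}]\label{obstruction}
Let $(M^{2n-1},\xi)$ be a closed contact submanifold of a contact manifold
$(N^{2n+1},\eta)$. If $H^2(N;\Integer)=0$, then $c_1(\xi)=0$.
\end{theorem}

Kasuya deduces this from the vanishing of the normal Euler class, and
Etnyre and Lekili \cite{EL19} generalize the obstruction.
We show directly that the determinant line bundle of $\xi$ always extends over
$N$. This is a smooth version of the adjunction formula for a divisor, and it
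needs no theorem on the Euler class.

The second theorem is a converse in dimension $3$.

\begin{theorem}[Kasuya \cite{Ka13}]\label{embedding}
Let $(M^3,\xi)$ be a closed contact manifold with $c_1(\xi)=0$.
Then there is a contact structure on $\Real^5$ in which $(M,\xi)$ embeds as a
contact submanifold.
\end{theorem}

Kasuya embeds $M\times D^2$ in $\Real^5$, extends its contact structure as an
almost contact structure, and applies Gromov's h-principle.
Most of his work goes into the extension, which he obtains skeleton by skeleton.
Over the $1$-skeleton he uses the Wu invariant, a correction of the normal
framing, and a realization theorem of Saeki, Sz\H{u}cs and Takase
\cite[Theorem~3.8]{SST02}, which in turn rests on Kaplan's theorem \cite{Kap79}
and immersion theory. Over the higher skeleta he uses $\pi_2(\SO(5))=0$ and
Bott's computation of $\pi_3(\SO(5)/\mathrm{U}(2))$.

Later work treats the harder problem of embedding in the standard contact
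structure. When $H^2(M;\Integer)$ has no $2$-torsion, it was solved by Etnyre and
Furukawa \cite{EF17} for overtwisted $\xi$ and by Pancholi and Pandit \cite{PP18}
for all $\xi$. Casals, Pancholi and Presas \cite{CPP21} proved a general
h-principle. It takes a formal contact embedding as its input, so it does not
remove the topological part of Kasuya's argument.

We keep Kasuya's outline, but we write the extension down.
The contact structure near $M$ is encoded by a field of symmetric matrices and a
map to $S^7$. The latter misses a point, so both take values in vector spaces,
and we multiply them by a cut-off function (Proposition~\ref{cutoff}).
The encoding only requires that the embedding preserve spin structures, and we
construct such an embedding by hand (Proposition~\ref{spin embedding}).
Thus the Wu invariant, the correction of the framing, immersion theory and the
higher homotopy groups all drop out.
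Beyond basic differential topology, we quote two results: Gromov's h-principle on
open manifolds, and Rokhlin's theorem that every spin $3$-manifold is a spin
boundary. The original proof depends on both, the second being part of Kaplan's
theorem.

Two ingredients should not be taken as new.
The correspondence between points of $S^7$ (unit spinors) and
$\mathrm{SU}(2)$-structures in dimension $5$ is well known; see Conti and
Salamon \cite{CS07}.
Proposition~\ref{spin embedding} is also known. It is implicit in \cite{SST02},
and a proof by Kreck is sketched in \cite{Sk08}. The proof included here combines
Hirsch's idea of embedding a $4$-manifold bounded by $M$ \cite{Hi61} with
standard handle arguments, for which see \cite{GS99, Ki89}.

\section{Preliminary}

\subsection{The determinant bundle of a contact structure}
A symplectic vector bundle $E$ has a compatible complex structure, unique up to
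homotopy. We write $\det E$ for its top complex exterior power, so that
$c_1(E)=c_1(\det E)$. This applies to a contact structure $\eta=\ker\beta$ with
the form $d\beta$. Along a contact submanifold $(M,\xi)$ we have
$\eta|_M=\xi\oplus\nu$, where the symplectic orthogonal $\nu$ of $\xi$ is
isomorphic to the normal bundle of $M$. In codimension $2$, $\nu$ is a complex
line bundle and
\begin{equation}\label{det}
\det\eta|_M\cong\det\xi\otimes\nu .
\end{equation}

\subsection{Spin structures}
A framing of the tangent bundle of an $m$-manifold, $m\geq3$, determines an
orientation and a spin structure. Two framings with the same orientation
determine the same spin structure if and only if their transition matrix maps
every loop to a null-homotopic loop in $\mathrm{GL}^+(m,\Real)$.
An oriented simply connected manifold has at most one spin structure.

\begin{theorem}[Rokhlin; see Chapter VII of \cite{Ki89}]\label{Rokhlin}
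Every closed spin $3$-manifold is the spin boundary of a compact spin
$4$-manifold.
\end{theorem}

\subsection{Almost contact structures and the $7$-sphere}
Let $\mathcal{A}$ be the set of pairs $(\beta,\omega)$, consisting of a constant
$1$-form and a constant $2$-form on $\Real^5$, with $\beta\wedge\omega^2\neq0$.
An almost contact structure on an open set $U\subset\Real^5$ is a smooth map
$U\to\mathcal{A}$. The group $\GL$ acts on $\mathcal{A}$ by
$g\cdot\sigma=(g^{-1})^{\ast}\sigma$.

Write the points of $\Real^5$ as $(t,z)$, with $t\in\Real$ and
$z=z_0+z_1i+z_2j+z_3k\in\Quat$, and put
$$\sigma_0=(dt,\omega_0)\in\mathcal{A},\qquad
\omega_0=dz_0\wedge dz_1+dz_2\wedge dz_3 .$$
On $\Quat$ we have $\omega_0(z,w)=\langle iz,w\rangle$.
Recall that the universal cover of $\SO(5)$ is the group $\Sympl(2)$ of
quaternionic unitary $2\times2$ matrices. The covering map
$\rho\colon\Sympl(2)\to\SO(5)$ is given by conjugation on the matrices
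$\left(\begin{smallmatrix}t&z\\ \bar z&-t\end{smallmatrix}\right)$.

Two elements of $\Sympl(2)$ with the same first column differ by a right factor
$\mathrm{diag}(1,q)$ with $|q|=1$. This factor acts by
$(t,z)\mapsto(t,z\bar q)$. It therefore fixes $\sigma_0$, since
$\langle iz\bar q,w\bar q\rangle=\langle iz,w\rangle$.
Taking the first column is a surjective submersion
$\Sympl(2)\to S^7\subset\Quat^2$, so there is a smooth map
$\Phi\colon S^7\to\mathcal{A}$ with
\begin{equation}\label{Phi}
\rho(P)\cdot\sigma_0=\Phi(\text{first column of }P)
\qquad\text{for all }P\in\Sympl(2).
\end{equation}

\section{Proof of Theorem~\ref{obstruction}}

\begin{proof}
Identify an open tubular neighborhood $\pi\colon U\to M$ with the total space of
$\nu$. Since $U$ deformation retracts to $M$, \eqref{det} gives
$$\det\eta|_U\cong\pi^{\ast}\det\xi\otimes\pi^{\ast}\nu .$$
The tautological section trivializes $\pi^{\ast}\nu$ over $U\setminus M$.
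Hence the bundles $\pi^{\ast}\det\xi$ on $U$ and $\det\eta$ on $N\setminus M$ are
isomorphic on the overlap. They glue to a complex line bundle $L$ on $N$ with
$L|_M=\det\xi$. Thus $c_1(\xi)$ is the restriction of
$c_1(L)\in H^2(N;\Integer)=0$.
\end{proof}

\section{Proof of Theorem~\ref{embedding}}

\subsection{h-principle}
We use the h-principle in the following form.

\begin{theorem}[Gromov \cite{Gr69}; see Theorem 7.2.4 of \cite{EM02}]
\label{Gromov}
Let $M\subset\Real^5$ be a closed $3$-dimensional submanifold, and let
$(\beta,\omega)$ be an almost contact structure on $\Real^5$ with
$\omega=d\beta$ near $M$. Then there is a contact form on $\Real^5$ which equals
$\beta$ near $M$.
\end{theorem}

The cited theorem says that an open, diffeomorphism invariant differential
relation satisfies the h-principle relative to a closed set, provided that each
component of the complement has an exit to infinity.
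Here $\Real^5\setminus M$ is connected and unbounded, and the relation is the
contact condition on $1$-jets of $1$-forms. For $\beta=\sum b_j\,dx_j$, the
formal derivatives
$\partial_ib_j+\frac12(\omega-d\beta)(\partial_i,\partial_j)$
give a formal solution which is holonomic near $M$.

The next proposition supplies the almost contact structure.

\begin{prop}\label{cutoff}
Let $U\subset\Real^5$ be open, let $M\subset U$ be compact, and let
$h\colon U\to\GL$ be a smooth map which takes every loop to a null-homotopic
loop. Then there is an almost contact structure on $\Real^5$ which equals
$h\cdot\sigma_0$ near $M$.
\end{prop}

\begin{proof}
Take the polar decomposition of $h$. Its orthogonal factor is homotopic to $h$,
so it lifts to $\Sympl(2)$. Thus $h=e^{S}\rho(P)$, where $S$ is a smooth field of
symmetric matrices and $P\colon U\to\Sympl(2)$ is smooth.
Let $\psi\colon U\to S^7$ be the first column of $P$. By \eqref{Phi},
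$$h\cdot\sigma_0=e^{S}\cdot\Phi(\psi).$$
Since $\dim U<7$, the map $\psi$ misses a point. Identify the complement of that
point in $S^7$ with the vector space $\Real^7$.
Choose a smooth function $\chi$ with compact support in $U$ and equal to $1$ near
$M$, and extend $\chi S$ and $\chi\psi$ by zero to $\Real^5$. Then
$$e^{\chi S}\cdot\Phi(\chi\psi)\colon\Real^5\to\mathcal{A}$$
is the required structure.
\end{proof}

\subsection{Spin embeddings}

\begin{prop}\label{spin embedding}
Let $M$ be a closed spin $3$-manifold, and give $M\times\Real^2$ the product spin
structure. Then there is an embedding $M\times\Real^2\to\Real^5$ which preserves
orientations and spin structures.
\end{prop}

\begin{proof}
The components can be placed in disjoint balls, so assume that $M$ is connected.
By Theorem~\ref{Rokhlin}, $M$ is the spin boundary of a compact connected spin
manifold $W$. Take a handle decomposition of $W$, ordered by index, with one
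$0$-handle and no $4$-handle.

We first trade the $1$- and $3$-handles for $2$-handles.
Each $1$-handle adds a boundary connected summand $S^1\times D^3$ to the
$0$-handle. Each $3$-handle, read upside down, adds such a summand to a collar of
$M$. Perform surgery on the core circles of all these summands, choosing for each
circle the one of its two framings for which the spin structure extends.
This does not affect $M$, and it turns each summand into $D^2\times S^2$, which is
a ball with one $2$-handle. A $2$-handle read upside down is again a $2$-handle.
So we may assume that $W$ is a $4$-ball with $2$-handles attached.

Now $V=W\times[-1,1]$ is a $5$-ball with $2$-handles attached along circles in
$S^4$. By general position these circles form a trivial link. Hence $V$ is a
boundary connected sum of $D^3$-bundles over $S^2$. There are just two such
bundles, and the nontrivial one is not spin. So $V$ is a boundary connected sum
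of copies of $S^2\times D^3$, and it embeds in $\Real^5$.
After a reflection, if necessary, the embedding preserves orientations.
It then preserves spin structures, because $V$ is simply connected.
Restrict it to $C\times(-1,1)\cong M\times\Real^2$, where $C$ is the interior of a
collar of $M$ in $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{embedding}}

\begin{proof}
Let $\xi=\ker\alpha$, and let $R$ be the Reeb vector field of $\alpha$.
Since $c_1(\xi)=0$, the complex line bundle $\xi$ is trivial, so it has sections
$X,Y$ with $d\alpha(X,Y)=1$.
Give $M$ the spin structure of the framing $(R,X,Y)$, and use
Proposition~\ref{spin embedding} to regard $U=M\times\Real^2$ as an open subset of
$\Real^5$. Let $x,y$ be the coordinates of $\Real^2$, and put
$$\beta=\alpha+x\,dy,\qquad
h=(R,\ X,\ Y,\ \partial_x,\ \partial_y-xR)\colon U\to\GL,$$
where the five vector fields are the columns of $h$.
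We have $\beta(R)=1$ and $\iota_Rd\beta=0$, and the last four columns form a
symplectic basis of $\ker\beta$ for $d\beta=d\alpha+dx\wedge dy$. That is,
$$(\beta,d\beta)=h\cdot\sigma_0 .$$

Scaling the term $xR$ to zero deforms $h$ into the product framing
$(R,X,Y,\partial_x,\partial_y)$. By the choice of the embedding, this framing
defines the same spin structure as the constant framing of $\Real^5$.
Hence $h$ takes every loop to a null-homotopic loop.
By Proposition~\ref{cutoff}, some almost contact structure on $\Real^5$ equals
$(\beta,d\beta)$ near $M=M\times\{0\}$.
By Theorem~\ref{Gromov}, some contact form on $\Real^5$ equals $\beta$ near $M$.
This form pulls back to $\alpha$ on $M$, so $(M,\xi)$ is a contact submanifold.
\end{proof}

\end{document}
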